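# Imaginarity in place of genuine entanglement in minimal strongest nonlocal sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of orthogonal $n$-qudit states is strongest nonlocal if no group of $n-1$ parties can perform a nontrivial orthogonality-preserving measurement. Such a set has at least $d^{n-1}+1$ members. We show that this minimum is attained, for all $n\ge3$ and $d\ge2$, by states that each leave one party unentangled. We also show that, except for three qubits, no such set is real in any product basis. For three parties with $d\ge3$, a real minimal set must contain at least $d^2-5$ genuinely entangled states, whereas a complex one needs none. In every system beyond three qubits we obtain a minimal family, depending on a complex number $z$, that is strongest nonlocal if and only if $\operatorname{Im}z\neq0$. Finally, we construct strongest nonlocal unextendible biseparable bases of cardinality $d^{n-1}+d-1$, the smallest possible. This extends to all $n$ and $d$ two results recently proved for three qubits.

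---

Complex amplitudes have operational consequences. Real and complex quantum theory can be told apart in networks [1], imaginarity admits a resource theory [2], and it can help separated parties to discriminate states [3]. We ask when it is needed to make discrimination hard.

Orthogonal states need not be distinguishable by local operations and classical communication [4]. A set is strongly nonlocal if, in every bipartition, no member can be eliminated by a local measurement that preserves orthogonality [5]. It is strongest nonlocal if all such measurements are trivial [6]. Li and Wang showed that a strongest nonlocal set in $\bigotimes_k\mathbb C^{d_k}$ has at least $1+\max_l\prod_{k\ne l}d_k$ members, and conjectured that this is tight [7]. The conjecture was confirmed for three parties [8] and four parties [9], with no restriction on the entanglement of the states.

Bera *et al.* [10] connected this subject with imaginarity. They found five biseparable three-qubit states $\mathcal S_{\mathrm z}$ that are strongest nonlocal exactly when $\operatorname{Im}\mathrm z\neq0$. They also found a real strongest nonlocal set $\mathcal U$ of five biseparable states. For three qubits, then, the need for imaginarity belongs to one family and disappears when the family is changed. We prove that three qubits are the only system of $n\ge3$ qudits where it can be avoided in this way.

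Throughout, $\mathcal H=(\mathbb C^d)^{\otimes n}$ with $n\ge3$ and $d\ge2$, and
$$m=d^{n-1}.$$
The space of all parties other than $k$ is $\mathcal H_{\hat k}\cong\mathbb C^m$. Party $k$ is *unentangled* in a state if the state is a product across $k|\hat k$. States are not normalized.

*Definition 1:* An orthogonal set $\{|\psi_t\rangle\}$ is *strongest nonlocal* if, for every party $l$, the only operators $E$ on $\mathcal H_{\hat l}$ satisfying
$$\langle\psi_s|\,\mathbb I_l\otimes E\,|\psi_t\rangle=0\qquad\text{for all }s\neq t\tag{1}$$
are multiples of the identity. A set is *real* if its members, up to phases, have real amplitudes in a common product of local orthonormal bases.

The solutions of Eq. (1) are closed under adjoints, and a nonscalar Hermitian solution gives the nontrivial measurement $\{\mathbb I/2\pm\epsilon E\}$. So Definition 1 agrees with the operational one.

*Theorem 1:* In a real strongest nonlocal set of $m+1$ states, each party is unentangled in at most two states. Hence at most $2n$ of the states have an unentangled party.

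All proofs are in the Appendix. Theorem 1 explains the examples of Ref. [10]. The first party is unentangled in three members of $\mathcal S_{\mathrm z}$, so real $\mathrm z$ must fail. In $\mathcal U$ the three counts are $2,1,2$.

Since $m+1>2n$ unless $(n,d)=(3,2)$, no real analogue of $\mathcal U$ exists in any larger system. We now build complex ones. The states are chosen one at a time, as in the method of Lovász, Saks and Schrijver [11], which Alon and Lovász applied to unextendible product bases [12].

*Construction 1:* For $m-1$ covectors on $\mathbb C^m$, let $\times(\cdots)$ be the vector of their signed maximal minors. It is annihilated by all of them, and it is nonzero exactly when they are independent. Assign to each index $t$ a party
$$k_t=\begin{cases}1,&t<m\text{ odd},\\2,&t<m\text{ even},\\3,&t\ge m.\end{cases}$$
For $t=1,\dots,m-1$, choose a vector $a_t$ of party $k_t$ and covectors $z_{t,1},\dots,z_{t,m-t}$ on $\mathcal H_{\hat k_t}$. Put
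$$|\psi_t\rangle=a_t\otimes{\times}\big(\langle\psi_1|a_t\rangle,\dots,\langle\psi_{t-1}|a_t\rangle,z_{t,1},\dots,z_{t,m-t}\big).\tag{2}$$
For a vector $c$ of party 3, put
$$\zeta(c)=c\otimes b(c),\qquad b(c)={\times}\big(\langle\psi_1|c\rangle,\dots,\langle\psi_{m-1}|c\rangle\big).\tag{3}$$
Finally, let $\psi_m=\zeta(|0\rangle)$, $\psi_{m+1}=\zeta(|1\rangle)$ and $\mathcal S=\{\psi_1,\dots,\psi_{m+1}\}$. These vectors are mutually orthogonal, and party $k_t$ is unentangled in $\psi_t$. ∎

*Theorem 2:* Let $(n,d)\ne(3,2)$. For almost every complex choice of the $a_t$ and $z_{t,i}$, the set $\mathcal S$ consists of $d^{n-1}+1$ nonzero states and is strongest nonlocal.

The proof treats bras and kets as independent variables, which is legitimate for complex parameters but not for real ones. The kets can then be taken fully product, and Eq. (1) forces $E$ to have $m+1$ eigenvectors in general position.

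For three parties, every biseparable pure state has an unentangled party. Thus for $d\ge3$ the smallest strongest nonlocal biseparable set has exactly $d^2+1$ members, while a real one needs at least $d^2+2$. Moreover, an arbitrarily small imaginary part can be enough.

*Corollary 1:* Let $(n,d)\ne(3,2)$. There is a continuous family $\mathcal S(z)$, $z\in\mathbb C$, of $d^{n-1}+1$ orthogonal biseparable states that is real for real $z$ and is strongest nonlocal if and only if $\operatorname{Im}z\ne0$.

If entanglement is unrestricted, real amplitudes do suffice.

*Proposition 1:* For arbitrary local dimensions $d_k\ge2$, almost every real orthonormal set of $1+\max_l\prod_{k\ne l}d_k$ states is strongest nonlocal.

This proves the conjecture of Ref. [7] on strongest nonlocal sets for any number of parties. With Theorems 1 and 2, it shows that a minimal tripartite set with $d\ge3$ can do without imaginarity or without genuine entanglement, but not without both.

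We next apply the construction to unextendibility.

*Definition 2* [13]*:* An *unextendible biseparable basis* (UBB) is an orthogonal set of biseparable states whose orthogonal complement is nonzero and contains no biseparable state. The complement is then a *genuinely entangled subspace* (GES).

The question whether a UBB of cardinality $d^2+d-1$ exists for three qudits goes back to Ref. [13]. The set $\mathcal U$ of Ref. [10] answers it for $d=2$. The following theorem answers it in general.

*Theorem 3:* For all $n\ge3$ and $d\ge2$, the minimum cardinality of a UBB in $(\mathbb C^d)^{\otimes n}$ is $d^{n-1}+d-1$. It is attained by a strongest nonlocal UBB in which every state has an unentangled party. The complement is a GES of the largest possible dimension, $(d-1)(d^{n-1}-1)$.

Strongly nonlocal UBBs were previously constructed for three parties [10, 14] and four parties [15]. The four-qutrit UBB of Ref. [15] has 73 states and an 8-dimensional complement. Theorem 3 gives 29 states and a 52-dimensional complement.

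UBBs made of fully product states were found recently [16, 17]. For three qutrits the smallest has 14 members, and the example of Ref. [17] is strongly nonlocal. Allowing biseparable states lowers the count to 11. Orthogonal fully product states cannot reach the cardinality of Theorem 3 [18], although nonorthogonal ones are a known source of large GESs [19].

In conclusion, beyond three qubits, imaginarity is necessary for a minimal strongest nonlocal set in which every state has an unentangled party, and with complex amplitudes such sets always exist. The same construction gives the smallest UBBs.

Our sets are generic outputs of a polynomial recipe, and closed forms would be of interest. Theorem 1 concerns strongest nonlocality and single-party cuts. It does not address mere local irreducibility, or states that factor only across larger cuts when $n\ge4$. We leave open whether $d^{n-1}+2$ real states suffice, and whether Theorems 2 and 3 extend to unequal local dimensions.

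# Appendix

## I. Preliminaries

In Lemmas 1–3 we assume $(n,d)\neq(3,2)$, so that $m\ge8$ and $M:=m/d\ge3$.

***Algebraic facts*** [20]***:*** "Generic" means outside the zero set of a nonzero polynomial. We give the empty set dimension $-1$ and use three standard facts.

- A projective variety of dimension $e$ meets the intersection of any $e$ hyperplanes.
- Intersecting a nonempty projective variety with a hyperplane that contains none of its components lowers its dimension.
- In an algebraic family of projective varieties, "dimension at most $e$" is a Zariski-open condition on the parameters.

***Contraction:*** Let $a$ be a vector and $\alpha$ a covector of party $k$. Inserting $a$ into a bra $\phi$ gives a covector $\phi[a]$ on $\mathcal H_{\hat k}$. Applying $\alpha$ to a ket $\psi$ gives a vector $\alpha[\psi]\in\mathcal H_{\hat k}$. The product $\times$ of $m-1$ vectors is a covector.

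***Dual system:*** This consists of nonzero kets $\psi_t=a_t\otimes b_t$ and nonzero bras $\phi_t=\alpha_t\otimes\beta_t$, for $1\le t\le m+1$. They factor across $k_t|\hat k_t$ and satisfy $\phi_s(\psi_t)=0$ for $s\ne t$. The bras need not be the adjoints of the kets. The system is *regular* if:

- $a_m=|0\rangle$, $a_{m+1}=|1\rangle$, $\alpha_m=\langle0|$ and $\alpha_{m+1}=\langle1|$;
- for each $t$, the two families $\{\phi_s[a_t]\}$ and $\{\alpha_t[\psi_s]\}$, with $s<\min(t,m)$, are linearly independent.

***Lemma 1:*** Let $F$ be a polynomial in the kets and bras, homogeneous in each of them, that is nonzero at some regular dual system. Then, for almost all parameters of Construction 1, $F$ is nonzero at the constructed kets and their adjoints.

Proof: Let $\xi$ denote the parameters. Introduce an independent copy $\eta$, consisting of covectors $\alpha_t$ and auxiliary vectors. Build kets by Eqs. (2) and (3) with $\phi_s$ in place of $\langle\psi_s|$, and build the bras $\phi_t$ by the mirror formulas. All outputs are polynomials in $(\xi,\eta)$, and $\eta=\bar\xi$ gives Construction 1.

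Every regular system is an output, up to nonzero scalars. Indeed, for $t<m$ the independent covectors $\phi_s[a_t]$, $s<t$, annihilate $b_t$. Choose the $z_{t,i}$ to complete them to a basis of the annihilator of $b_t$. Then Eq. (2) returns a nonzero multiple of $\psi_t$. For $t\ge m$ no completion is needed. The bras are treated in the same way.

So $F$ becomes a nonzero polynomial $G(\xi,\eta)$. The substitution $\xi=x+iy$, $\eta=x-iy$ is an invertible linear change of variables. Hence $G(x+iy,x-iy)$ is a nonzero polynomial in $(x,y)$, and it is nonzero for almost all real $(x,y)$. ∎

***Cells and lines:*** Fix a party $l$. A *cell* is a string $y=(y_k)_{k\neq l}$ with entries in $\{0,\dots,d-1\}$. It labels a basis vector $|y\rangle$ of $\mathcal H_{\hat l}$. A *$k$-line* is a set of $d$ cells that differ only in coordinate $k$. Given an ordering $y^1,\dots,y^m$ of the cells, $N_k(t)$ denotes the set of the $d-1$ other indices on the $k$-line through $y^t$.

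***Lemma 2:*** For every party $l$ and every $j\le m$, the cells can be ordered so that:

(a) $y^t_{k_t}\neq y^{t+1}_{k_t}$ whenever $t<m$, $t\ne j$ and $k_t\ne l$;

(b) $j\notin N_{k_t}(t)$ whenever $t\le m$ and $k_t\ne l$;

(c) if $j>1$ and $k_{j-1}=l$, then $j-1\in N_3(m)$;

(d) if $j=m$ and $k_{m-2}=l$, then $m-2\notin N_{k_{m-1}}(m-1)$;

(e) $N_{k_t}(t)\ne N_{k_s}(s+1)$ whenever $s,t<m$ and $k_s,k_t\ne l$.

***Product system:*** Put $\pi(t)=t+1$ for $t\le m$, and $\pi(m+1)=m$. Take vectors $x_{t,k}\in\mathbb C^d$ and define
$$\psi_t=\bigotimes_kx_{t,k},\qquad w_{t,k}=\bigotimes_{i\ne k}x_{t,i},\qquad\phi_t=\alpha_t\otimes\beta_t,$$
where
$$\alpha_t(x_{\pi(t),k_t})=0,\qquad\beta_t={\times}\big(w_{s,k_t}:s\ne t,\pi(t)\big).\tag{4}$$
Then $\phi_t(\psi_s)=0$ for all $s\ne t$.

The covectors annihilating a nonzero $x$ are exactly the $x^{\mathrm T}\Omega$ with $\Omega$ antisymmetric. So product systems depend polynomially on free parameters. A lower bound on a rank therefore holds generically as soon as it holds for one choice.

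***Lemma 3:*** In a generic product system the following holds for every party $l$ and every $j\le m+1$. The covectors $r_t=\phi_t[x_{j,l}]$, $t\ne j$, have rank $m-1$. If $l=k_j$, those with $t<m$ are independent.

## II. Proof of Theorem 1

***Theorem:*** In a real strongest nonlocal set of $m+1$ states, each party is unentangled in at most two states.

Proof: Fix a party $l$ and restrict Eq. (1) to real symmetric $E$. The linear functionals $L_{st}(E)=\langle\psi_s|\mathbb I\otimes E|\psi_t\rangle$ satisfy $L_{st}=L_{ts}$. There is one for each of the $\binom{m+1}2$ unordered pairs, and the space of real symmetric matrices also has dimension $\binom{m+1}2$. Hence the solution space has the same dimension as the space of linear relations among the $L_{st}$.

Suppose $\psi_t=a\otimes b$ across $l|\hat l$. The factors can be taken real. The $m$ vectors $v_s=\langle a|\psi_s\rangle$, $s\ne t$, lie in the $(m-1)$-dimensional space $b^\perp$. So $\sum_s\lambda_sv_s=0$ for some real $\lambda\ne0$. Since $L_{st}(E)=v_s^{\mathrm T}Eb$, we obtain
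$$\sum_{s\ne t}\lambda_sL_{st}=0.$$
This nonzero relation involves only pairs that contain $t$.

If three states factor across $l|\hat l$, their three relations cannot all be proportional, because no pair contains three indices. The solution space then has dimension at least two, so it contains a nonscalar $E$. ∎

## III. Proof of Lemma 2

We first reduce (e). If $k_s=k_t$, equality of the two sets would force $t=s+1$, contrary to the alternation of parties. If $k_s\ne k_t$, the two lines share at most one cell. So (e) needs checking only when $d=2$ and $l\ge3$.

**Case 1: $l\ge3$.** Conditions (c) and (d) are vacuous. Let $B\in\{1,2\}$ satisfy $B\equiv j\pmod 2$, and let $A$ be the other of these two parties. Write a cell as $(a,b,r)$, where $a$ and $b$ are its coordinates at $A$ and $B$, and $r$ collects the rest. Call $b$ the *height*. A *dipole* is a pair of cells that differ in both $a$ and $b$, with the higher cell listed first.

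Partition the cells into dipoles as follows.

- For $a\neq b$, pair $(a,b,r)$ with $(b,a,r)$.
- For even $d$, pair $(s,s,r)$ with $(d-1-s,d-1-s,r)$.
- For odd $d$, do the same when $r=0$. This leaves the centre $(h,h,0)$ unpaired, where $h=(d-1)/2$. Group the other values of $r$ in twos $\{r,r'\}$, and pair $(s,s,r)$ with $(s+1,s+1,r')$, modulo $d$.

Two of the dipoles are
$$U_0=[(d-1,d-1,0),(0,0,0)],\qquad U_1=[(0,d-1,0),(d-1,0,0)].$$
A *slot* is a pair of positions $(t-1,t)$ with $t\equiv j\pmod2$. Put $U_0$ in the slot $(j-1,j)$, so that $y^j=(0,0,0)$.

For even $d$, read positions modulo $m$. Put $U_1$ in the slot containing $m$, unless $U_0$ is already there. Starting at position $j+1$ and proceeding cyclically, fill the empty slots with the remaining dipoles in nondecreasing order of their lower height.

For odd $d$, exactly one slot is incomplete, namely $(0,1)$ or $(m,m+1)$. Put $U_1$ there, unless $U_0$ is already there. One cell lands on the nonexistent position. Pair it with the centre to form a new dipole. Fill the empty slots from left to right, again in nondecreasing order of lower height.

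Condition (a) holds within a slot, because the cells of a dipole differ in $a$. Between consecutive slots the height strictly increases. For two sorted dipoles this follows from the ordering. Next to $U_0$ or $U_1$ it holds because their heights are $d-1$ and $0$.

For (b), a first cell has $b>0$, so its $A$-line misses $y^j$. No second cell other than $y^j$ has $a=0$ and $r=0$, so its $B$-line misses $y^j$.

It remains to treat $t=m\ne j$, for which it suffices that $y^m$ has $(a,b)\ne(0,0)$. For even $d$, the cell $y^m$ belongs to $U_1$ or is the first cell of $U_0$. For odd $d$, it is the first cell of $U_1$ or the second cell of the last sorted dipole. In the latter event the new dipole has lower height $h$, so $y^m$ has height at least $h$.

Finally let $d=2$. Then positions assigned to $A$ have height 1, and those assigned to $B$ have height 0. Each $N_{k_t}(t)$ labels a cell of height 1, and each $N_{k_s}(s+1)$ labels a cell of height 0. This proves (e).

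**Case 2: $l\in\{1,2\}$.** Let $k=3-l$. Put
$$P=\{t<m:k_t=k,\ t\ne j\},\qquad Q=\{1,\dots,m\}\setminus P.$$
Note that $t+1\in Q$ for $t\in P$, and that $|Q|\ge m/2$.

We first choose the coordinates $\chi(t)=y^t_k$. Set $\chi(m)=0$. Set $\chi(j)=1$ if $j\ne m$, and set $\chi(j-1)=0$ if the hypothesis of (c) holds. We extend $\chi$ so that every value occurs exactly $M$ times, every value occurs on $Q$, and $\chi(t)\ne\chi(t+1)$ for $t\in P$.

For $d=2$, set $\chi(j+1)=0$ if $k_j=k$ and $j\neq2$. Set $\chi=1$ on the rest of $Q$, and $\chi(t)=1-\chi(t+1)$ on $P$. The indices outside the pairs $\{t,t+1\}$, $t\in P$, are $1$ and $m$ (if $l=1$), together with $j$ and $j+1$ (if $k_j=k$). These receive the two values equally often, so each value occurs $M$ times. Both values occur on $Q$, since $|Q|\ge4$ and at most three of its elements receive 0.

For $d\ge3$ we have $|Q|\ge d+1$ and $|P|\ge\lfloor(m-1)/2\rfloor-1\ge M$. Extend $\chi$ to $Q$ so that each value $s$ occurs $q_s$ times, with $1\le q_s\le M$. There remain $M-q_s$ places of value $s$, and $|P|$ places in total. We match them to $P$ by Hall's theorem, with the value $\chi(t+1)$ forbidden for $t$.

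A subset of $P$ with two different forbidden values is adjacent to every place. A subset with the single forbidden value $s$ has at most $q_s$ elements, and is adjacent to $|P|-M+q_s\ge q_s$ places. So the matching exists.

This proves (a). Now give the $M$ indices in each class $\chi^{-1}(s)$ the $M$ different strings $(y_3,\dots,y_n)$. In each class give the zero string to an element of $Q$, choosing $j$ and $m$ in their own classes. Then (b) holds for $t\in P$. It also holds for $t=m\ne j$, because $\chi(m)\ne\chi(j)$.

If the hypothesis of (c) holds, give $j-1$ the string $(1,0,\dots,0)$. If the hypothesis of (d) holds, then that of (c) does not, and $m-1\in P$. There are $M-1\ge2$ nonzero strings, so $m-1$ can be given a string different from that of $m-2$. ∎

## IV. Proof of Lemma 3

Fix $j$ and $l$. Every $r_t$ with $t\ne j$ annihilates $w_{j,l}$, so the rank is at most $m-1$. It suffices to exhibit one product system with the stated properties.

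Let $\sigma=m+1$ if $j\le m$, and let $\sigma=m$ if $j=m+1$. Put $T=\{1,\dots,m+1\}\setminus\{\sigma\}$. Apply Lemma 2 with $\min(j,m)$ in place of $j$, and assign the ordered cells to the elements of $T$ in increasing order. For $k\ne l$ put
$$x_{t,k}=|y^t_k\rangle\quad(t\in T),\qquad x_{\sigma,k}=|0\rangle+\dots+|d-1\rangle.$$
At party $l$ take vectors $x_{t,l}=u_t$, any $d$ of which are independent.

For $t\in T$ define covectors $f_{t,l}=\langle y^t|$ and, for $k\ne l$,
$$f_{t,k}=\frac{\Delta_{t,k}(\cdot)}{\Delta_{t,k}(u_\sigma)}\otimes\langle y^t_{\hat k}|,\qquad\Delta_{t,k}(u)=\det\big(u,\ u_s:s\in N_k(t)\big).$$
Here $\Delta_{t,k}$ acts on party $l$, and $y^t_{\hat k}$ is $y^t$ with coordinate $k$ deleted.

For every $k$, the covector $f_{t,k}$ annihilates $w_{s,k}$ for $s\in T\setminus\{t\}$. It is nonzero on $w_{t,k}$ and equals 1 on $w_{\sigma,k}$. Hence any $m$ of the vectors $w_{s,k}$ are independent. With the convention $f_{\sigma,k}=0$, Eq. (4) gives, up to a nonzero factor,
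$$\beta_t=f_{t,k_t}-f_{\pi(t),k_t}.$$
Put $g_{t,k}=\Delta_{t,k}(u_j)/\Delta_{t,k}(u_\sigma)$. By (b), $g_{t,k_t}\ne0$ whenever $k_t\ne l$.

For each $t\in T\setminus\{j\}$ we now find a covector of the form
$$R_t=\langle y^t|-\gamma_t\langle y^{\nu(t)}|\tag{5}$$
in the span of $\{r_s\}_{s\ne j}$.

**Case 1:** $t<m$, $k_t=l$ and $t+1\ne j$. Choose $\alpha_t$ to annihilate $u_{t+1}$ but not $u_j$. Then $r_t\propto\langle y^t|-\langle y^{t+1}|$. The second term is absent if $t+1=\sigma$.

**Case 2:** $t<m$, $k_t=k\ne l$ and $t+1\ne\sigma$. By (a) we may take $\alpha_t=\langle y^t_k|$. Then $r_t\propto R_t$ with
$$\gamma_t=g_{t+1,k}/g_{t,k}.$$
The cell $y^{\nu(t)}$ is $y^{t+1}$ with coordinate $k$ replaced by $y^t_k$.

**Case 3:** $t=m-1$, $\sigma=m$ and $k_t=k\ne l$. Take $\alpha_t=\langle y^t_k|-\langle s|$ with $s\ne y^t_k$. Then $r_t\propto R_t$ with $\gamma_t=1$ and $\nu(t)\in N_k(t)$.

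**Case 4:** $t=m$, or $t=j-1$ with $k_t=l$. These occur only when $\sigma=m+1$, and then $\beta_m$ and $\beta_{m+1}$ are multiples of $f_{m,3}$. We obtain Eq. (5) with $\gamma_t=0$ as follows.

If $l=3$, only $t=m$ occurs. Choosing $\alpha_m(u_j)\ne0$ gives $r_m\propto\langle y^m|$.

If $l\ne3$, take $\alpha_{m+1}=\langle s|$ and $\alpha_m=\langle y^m_3|-\langle s|$ with $s\ne y^m_3$. Let $y'$ be $y^m$ with coordinate 3 replaced by $s$. Then $r_{m+1}\propto\langle y'|$ and $r_m\propto\langle y^m|-\langle y'|$. When $j\neq m$, these two give $\langle y^m|$. When $k_{j-1}=l$, condition (c) lets us choose $y'=y^{j-1}$, so $r_{m+1}$ gives $\langle y^{j-1}|$.

Now delete the column $y^j$ from the rows (5). The resulting square matrix is the identity minus a matrix with at most one nonzero entry in each row. Its determinant is
$$\prod_C\Big(1-\prod_{t\in C}\gamma_t\Big),\tag{6}$$
where $C$ runs over the cycles of $\nu$ in $T\setminus\{j\}$ on which no $\gamma_t$ vanishes.

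Each such cycle contains a row from Case 2. Indeed, a row $t$ from Case 1 points to $t+1$, which is not in Case 1, and the single row of Case 3 does not point to itself. The only other possible cycle is therefore $m-2\to m-1\to m-2$, and (d) excludes it.

Fix all the $u_t$ except $u_\sigma$. The product of the $\gamma_t$ along a cycle is then a nonzero constant times
$$\prod_{t\in C,\ \text{Case 2}}\frac{\Delta_{t,k_t}(u_\sigma)}{\Delta_{t+1,k_t}(u_\sigma)}.$$
Different sets of $d-1$ of the fixed vectors span different hyperplanes. So by (e), no linear form in the numerator is proportional to one in the denominator. The product is thus a nonconstant function of $u_\sigma$, and (6) is nonzero for generic $u_\sigma$. The rank is $m-1$.

Finally, if $l=k_j$, no index $t<m$ falls under Case 4. The $r_t$ with $t<m$ and $t\neq j$ are then nonzero multiples of distinct rows of a nonsingular matrix, so they are independent. ∎

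## V. Proof of Theorem 2

***Theorem:*** For $(n,d)\ne(3,2)$, the set $\mathcal S$ is strongest nonlocal for almost all complex parameters.

Proof: Take a generic product system. Besides the conclusion of Lemma 3, it has two further properties.

- For each $k$, any $m$ of the vectors $w_{t,k}$ are independent, because product vectors span $\mathcal H_{\hat k}$.
- $\alpha_t(x_{s,k_t})\ne0$ for all $s\ne\pi(t)$.

Suppose that $E$ acts on $\mathcal H_{\hat l}$ and satisfies
$$\phi_t\big((\mathbb I\otimes E)\psi_j\big)=0\qquad\text{for all }t\ne j.\tag{7}$$
For fixed $j$, the covectors $r_t$, $t\neq j$, annihilate both $w_{j,l}$ and $Ew_{j,l}$. They have rank $m-1$, so $w_{j,l}$ is an eigenvector of $E$.

Thus $E$ is diagonal in the basis $w_{1,l},\dots,w_{m,l}$. It also has the eigenvector $w_{m+1,l}$, all of whose coordinates in that basis are nonzero. Hence $E$ is scalar, and the linear system (7) has a nonzero minor of order $m^2-1$.

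We next check regularity. For $s<\min(t,m)$ we have $s\neq\pi(t)$. So the vectors $\alpha_t[\psi_s]$ are nonzero multiples of the $w_{s,k_t}$, and are independent. The covectors $\phi_s[x_{t,k_t}]$ are independent by Lemma 3.

Moreover, $\alpha_m$ annihilates $x_{m+1,3}$ but not $x_{m,3}$, and the reverse holds for $\alpha_{m+1}$. Apply a suitable invertible map to party 3 of all kets, and its inverse to all bras. After rescaling, these four factors become $|0\rangle,|1\rangle,\langle0|,\langle1|$. No rank changes, so the system is now regular.

Apply Lemma 1 to the product of one nonzero minor for each $l$ and one nonzero coordinate of each ket. For almost all parameters the states of $\mathcal S$ are nonzero, and Eq. (1) has rank $m^2-1$ for every $l$. Its only solutions are then the scalars. ∎

## VI. Proof of Corollary 1

Let $\xi_0$ be a parameter for which the conclusion of Theorem 2 holds. Run Construction 1 with $\xi=\operatorname{Re}\xi_0+z\operatorname{Im}\xi_0$. The amplitudes are polynomials in $z$ and $\bar z$ with real coefficients.

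Divide each state by the highest power of $z-\bar z$ that divides all its amplitudes. The coefficients stay real, and no state now vanishes on the whole real axis. Orthogonality and the product structure persist by continuity.

For each $l$ choose a minor of order $m^2-1$ of Eq. (1) that is nonzero at $z=i$. Write the product of these minors as $(z-\bar z)^eG(z,\bar z)$, where $G$ does not vanish identically on the real axis. Choose a real $x_0$ and an $\epsilon>0$ such that $G$ and all the states are nonzero on the disc $|z-x_0|<\epsilon$.

At the nonreal points of this disc the set is strongest nonlocal. At the real points it is real, and party 1 is unentangled in at least three states. By Theorem 1 it is not strongest nonlocal there. Composing with $z\mapsto x_0+\epsilon z/(1+|z|)$ gives the required family on all of $\mathbb C$. ∎

## VII. Proof of Proposition 1

Let $D=\prod_kd_k$ and $N=1+\max_lD/d_l$. Fix $l$ and put $\mu=D/d_l$. We use an example for this one cut, similar to the sets of Ref. [9].

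Choose a real unit vector $e\in\mathcal H_{\hat l}$, and a real orthonormal basis $v_1,\dots,v_\mu$ with $\langle e|v_t\rangle\ne0$ for all $t$. With $\Pi=|e\rangle\langle e|$, the states
$$\psi_0=|0\rangle\otimes e,\qquad\psi_t=|1\rangle\otimes\Pi v_t+|0\rangle\otimes(\mathbb I-\Pi)v_t\quad(1\le t\le\mu)$$
are orthonormal.

The equations (1) that involve $\psi_0$ say that $E$ commutes with $\Pi$. The remaining ones then read $\langle v_s|E|v_t\rangle=0$ for $s\ne t$. So $E$ is diagonal in the basis $\{v_t\}$ and has the eigenvector $e$. This makes it scalar.

Extend these states to the columns of a matrix in $SO(D)$, changing a sign if necessary. For its first $N$ columns, Eq. (1) has a nonzero minor of order $\mu^2-1$. This minor is a real-analytic function on the connected manifold $SO(D)$, so it is nonzero almost everywhere. Intersecting over the $n$ parties completes the proof. ∎

## VIII. Proof of Theorem 3

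***Theorem:*** The smallest UBB in $(\mathbb C^d)^{\otimes n}$ has $m+d-1$ members, and it can be chosen strongest nonlocal.

Proof: The product states across $1|\hat1$ form a projective variety of dimension $m+d-2$. Hence any $m+d-2$ vectors are orthogonal to one of them. This is the known bound [21] on the cardinality of a UBB and on the dimension of a GES.

For $(n,d)=(3,2)$ the bound is attained by the strongest nonlocal UBB $\mathcal U$ of Ref. [10]. Assume now that $(n,d)\ne(3,2)$.

**Step 1: the first $m-1$ states are generic.** Let $X$ be the irreducible projective variety of tuples $(\psi_1,\dots,\psi_{m-1})$ in which $\psi_t$ factors across $k_t|\hat k_t$. No orthogonality is imposed. We claim that, for almost all parameters, Construction 1 avoids any given proper closed subset $X_0\subset X$.

Start from the regular system of Sec. V. For each $t<m$ consider the equations $(\alpha_t\otimes\beta_t)(\psi_s)=0$, where $s<m$ and $s\ne t$. Their derivative with respect to $(\alpha_t,\beta_t)$ is surjective. Varying $\beta_t$ changes the components with $s\ne t+1$ arbitrarily and leaves the component $t+1$ fixed. Varying $\alpha_t$ changes the component $t+1$, because $\beta_t(w_{t+1,k_t})\ne0$.

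By the implicit function theorem, every nearby tuple in $X$ admits nearby bras that solve these equations. The independence conditions are open. So adding the last two kets and bras by Eq. (3) and its mirror formula gives a regular dual system.

Since $X$ is irreducible, some nearby tuple lies outside $X_0$. Apply Lemma 1 to a polynomial that vanishes on $X_0$ but not at this tuple. This proves the claim.

**Step 2: two generic properties.** The following conditions are Zariski open on $X$.

(i) For each bipartition, the product bras annihilating $\psi_1,\dots,\psi_{m-1}$ form a projective variety of dimension at most $d-1$.

(ii) The vectors $\alpha[\psi_1],\dots,\alpha[\psi_{m-1}]$ are independent for every nonzero $\alpha\in\operatorname{span}\{\langle0|,\langle1|\}$ on party 3.

We show that each can be satisfied. For (i), the product bras of any bipartition form a variety of dimension at most $m+d-2$. Fully product vectors form an irreducible set that spans $\mathcal H$. So a generic one is annihilated by none of a given finite list of nonzero bras. Taking one bra on each component at each stage, we see that $m-1$ generic product vectors reduce the dimension to at most $d-1$.

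For (ii), traverse $\{0,\dots,d-1\}^2$ along the shells $\max(y_1,y_2)=0,1,2,\dots$, in alternating directions:
$$00,\ 01,\ 11,\ 10,\ 20,\ 21,\ 22,\ 12,\ 02,\ \dots$$
Of the steps, $\lceil(d^2-1)/2\rceil$ keep $y_1$ fixed and $\lfloor(d^2-1)/2\rfloor$ keep $y_2$ fixed. At each point of this path, run through all strings $(y_4,\dots,y_n)$. These extra steps keep both $y_1$ and $y_2$ fixed. We obtain an ordering $e_1,\dots,e_m$ of the computational basis of $\mathcal H_{\hat3}$.

Consider the $m-1$ vectors $|0\rangle_3\otimes e_t+|1\rangle_3\otimes e_{t+1}$. Party 1 or party 2 is unentangled whenever the corresponding step keeps its coordinate fixed. By the counts above, a reordering of these vectors belongs to $X$. Their contractions $\lambda e_t+\lambda'e_{t+1}$ are independent for all $(\lambda,\lambda')\ne(0,0)$. This gives (ii).

By Step 1 and Theorem 2, we can fix parameters for which (i) and (ii) hold and $\mathcal S$ is strongest nonlocal. Let $V=\operatorname{span}\{\psi_1,\dots,\psi_{m-1}\}$.

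**Step 3: the vectors $\zeta(c)$ span $V^\perp$.** This is a special case of the Hilbert–Burch theorem, which we prove directly. By (ii), $b(c)$ has no zero on the projective line through $|0\rangle$ and $|1\rangle$. Its entries are homogeneous of degree $m-1$. They have no nonconstant common factor, since such a factor would vanish somewhere on that line.

Suppose $\langle\omega|\zeta(c)\rangle=0$ for all $c$. Then $\langle\omega|c\rangle$ annihilates $b(c)$, so
$$\langle\omega|c\rangle=\sum_{t<m}\lambda_t(c)\,\langle\psi_t|c\rangle$$
for some rational functions $\lambda_t$. Replace the $t$-th argument of $\times$ in Eq. (3) by $\langle\omega|c\rangle$. The result is $\lambda_t(c)b(c)$, and its entries are homogeneous polynomials of degree $m-1$. The entries of $b$ are coprime, so $\lambda_t$ is constant. Hence $\omega\in V$.

**Step 4: completion.** By (i), the biseparable states in $V^\perp$ form a projective variety of dimension at most $d-1$. Pick one point on each of its components. By Step 3, for generic $c_0$ the vector $\zeta(c_0)$ is orthogonal to none of these points. Requiring orthogonality to $\zeta(c_0)$ therefore lowers the dimension. After $d$ such choices, no biseparable state is orthogonal to
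$$\{\psi_1,\dots,\psi_{m-1},\zeta(c_0),\dots,\zeta(c_{d-1})\}.\tag{8}$$

The matrices $(c_0,\dots,c_{d-1})$ with this property thus form a nonempty Zariski-open set. It contains unitary matrices arbitrarily close to the identity. Indeed, suppose a polynomial $p$ satisfies $p(e^K)=0$ for all small anti-Hermitian $K$. The anti-Hermitian matrices are a real form of $\mathbb C^{d\times d}$, so the holomorphic function $p(e^K)$ vanishes identically, and $p=0$.

Choose such a unitary matrix. Then the set (8) is orthogonal, and each member has an unentangled party. By the lower bound, none of its $m+d-1$ members is zero. So it is a UBB.

If the unitary is close enough to the identity, the first $m+1$ members are close to those of $\mathcal S$. The nonzero minors of Eq. (1) then remain nonzero. These $m+1$ states are strongest nonlocal, and hence so is the whole UBB. Its complement has dimension $dm-(m+d-1)=(d-1)(m-1)$. ∎
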